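\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amsthm,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\setlist[enumerate]{label=\upshape{(\arabic*)},noitemsep}
\newcommand{\eps}{\varepsilon}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\depth}{depth}

\title{Optimal Pathwidth Bounds for Graphs of Small Treewidth\\Excluding a Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Groenland, Joret, Nadara, and Walczak proved that a graph with treewidth less than $t$ and no subdivision of a complete binary tree of height $h$ has pathwidth at most $t(h-1)+1$.
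We determine the optimal bound asymptotically: it is $(\log_32+o(1))\,t\,(h-\log_2t)$ as $t$ and $h-\log_2t$ tend to infinity.

This is a special case of a theorem about all forests.
Let $F$ be a forest with $n\geq3$ vertices and radius $r$, and let $2\leq t\leq n$.
We show that the maximum pathwidth of an $F$-minor-free graph with treewidth less than $t$ is $\Theta(r+t\log(2n/t))$, with absolute constants.
It equals $(1+o(1))\,t\log_3(n/t)$ when $t$ and $n/t$ tend to infinity and $r=o(t\log(n/t))$.
\end{abstract}

\section{Introduction}

Pathwidth is never smaller than treewidth, and the two can be far apart, as trees show.
Groenland, Joret, Nadara, and Walczak \cite[Theorem~1.1]{GJNW} proved that large binary trees are the only cause of such a gap: a graph with treewidth less than $t$ and no subdivision of a complete binary tree of height $h\geq1$ has pathwidth at most $t(h-1)+1$.
This settled a conjecture of Kawarabayashi and Rossman~\cite{KR} and underlies the approximation algorithm for pathwidth in~\cite{GJNW}.
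Examples in that paper show that the order $th$ is correct when $h$ is at least a large enough multiple of $\log t$.

For small $h$, a better bound comes from the theorem of Bienstock, Robertson, Seymour, and Thomas~\cite{BRST}: a graph that excludes an $n$-vertex forest as a minor has pathwidth at most $n-2$, whatever its treewidth.
In particular, if $2^h<t$, then the graphs above have pathwidth less than $2t$.
We know of no bound better than the minimum of these two.
Our first result gives the correct leading constant, which is $\log_32\approx0.63$, and the correct dependence on $h$ in the remaining range.

\begin{theorem}
\label{thm:binary}
For every $\eps>0$, there is a constant $C_\eps$ such that the following holds whenever $2\leq t\leq2^h$.
Every graph with treewidth less than $t$ has pathwidth at most
\[(\log_32+\eps)\,t\,(h-\log_2t)+C_\eps(t+h)\]
or contains a subdivision of a complete binary tree of height $h$.
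\end{theorem}

The constant $\log_32$ cannot be lowered (see Section~\ref{sec:tight}).
For trees of maximum degree at most $3$, containment as a minor and as a subdivision are equivalent.
Theorem~\ref{thm:binary} is therefore the case $n=2^{h+1}-1$, $r=h$ of the following theorem.
The \emph{radius} of a forest is the largest radius of its components.

\begin{theorem}
\label{thm:forest}
For every $\eps>0$, there is a constant $C_\eps$ such that the following holds for every forest $F$ with $n$ vertices and radius $r$ and every integer $t$ with $2\leq t\leq n$.
Every $F$-minor-free graph with treewidth less than $t$ has pathwidth at most
\[(1+\eps)\,t\log_3(n/t)+C_\eps(t+r+\log_2n).\]
\end{theorem}

The radius already appears in the product structure of graphs excluding a tree, studied by Dujmovi\'c, Hickingbotham, Joret, Micek, Morin, and Wood~\cite{DHJMMW} and by Claus, Joret, and Rambaud~\cite{CJR}.
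Applying the theorem of~\cite{GJNW} to a binary tree that has $F$ as a minor gives the bound $O(t(r+\log n))$.
In Theorem~\ref{thm:forest}, the radius is no longer multiplied by $t$, and the resulting bound is tight for every individual forest.
Let $f(t,F)$ be the maximum pathwidth of an $F$-minor-free graph with treewidth less than $t$.

\begin{corollary}
\label{cor:tight}
For all forests $F$ with $n\geq3$ vertices and radius $r$ and all $t$ with $2\leq t\leq n$, we have
\[f(t,F)=\Theta\bigl(r+t\log(2n/t)\bigr),\]
with absolute constants.
If $t\to\infty$, $n/t\to\infty$, and $r=o(t\log(n/t))$, then $f(t,F)=(1+o(1))\,t\log_3(n/t)$.
\end{corollary}

For $t\geq n$, we have $f(t,F)=n-2$ by~\cite{BRST}, so the order of $f(t,F)$ is now known for all $t$ and $F$.

The proof in~\cite{GJNW} pays $t$ in pathwidth each time the binary tree doubles in size.
In the extremal examples, the same payment triples the number of vertices, so we have to put nearly all of this growth to use.
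We embed the forest from the roots down and keep many unfinished branches at a time.
The main step, Theorem~\ref{thm:split}, shares these branches roughly evenly among $3^a$ disjoint parts of the graph at a cost of $(a+O(1))t$ in pathwidth.
It is easy to find $3^a$ disjoint subgraphs of the required pathwidth.
The difficulty is that some of them may be needed as passages to the others.

Our results are structural.
The proof uses the exact pathwidth of subgraphs, so it yields no polynomial-time algorithm and does not improve the approximation ratio of~\cite{GJNW}.
For approximation ratios in terms of the number of vertices, see Bansal, Katzelnick, and Schwartz~\cite{BKS} and Anand~\cite{Anand}.

\section{Preliminaries and Tools}

\subsection{Basic Definitions}

All graphs are finite and simple, and tree and path decompositions are as in~\cite{GJNW}.
For $U\subseteq V(G)$, let $N(U)$ be the set of vertices outside $U$ with a neighbor in $U$, and let $N[U]=U\cup N(U)$.
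Two sets are \emph{anticomplete} if they are disjoint and no edge joins them.
A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$; its \emph{order} is $|A\cap B|$.
A \emph{flow} is a finite collection of walks with non-negative weights, and the \emph{load} of a vertex is the total weight of the walks that visit it.

Let $p(U)=\pw(G[U])+1$, with $p(\emptyset)=0$.
This function is monotone and satisfies $p(U)\leq p(U\setminus X)+|U\cap X|$.
A \emph{main component} of $U$ is the vertex set $C$ of a component of $G[U]$ with $p(C)=p(U)$, or the empty set if $U$ is empty.
It satisfies $N(C)\subseteq N(U)$.

Let $S\subseteq V(G)$.
A graph $G'$ with $S\subseteq V(G')$ is an \emph{$S$-minor} of $G$ if there are disjoint connected sets $M_v\subseteq V(G)$ for $v\in V(G')$ such that $s\in M_s$ for all $s\in S$ and an edge joins $M_u$ to $M_v$ for all $uv\in E(G')$.
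Taking minors does not increase treewidth or pathwidth.
In a \emph{rooted forest}, every component has a root, of depth $0$.
The forest is \emph{binary} if every vertex has at most two children.

\subsection{Sets with Few Neighbors}

The first lemma is a version of the familiar argument that bounds pathwidth by treewidth times a logarithm~\cite{KS}.
It removes the bags along a path, as in \cite[Lemma~2.3]{GJNW}.

\begin{lemma}
\label{lem:shrink}
Let $G$ have treewidth less than $t$, let $U,Y\subseteq V(G)$, and let $j\geq0$ be an integer with $|N(U)|+|U\cap Y|\leq3^jt$.
Then there is a set $C\subseteq U\setminus Y$, connected or empty, such that $|N(C)|\leq3t$ and $p(C)\geq p(U)-(j+3)t$.
\end{lemma}

\begin{proof}
Write $W(U)=N(U)\cup(U\cap Y)$.
We first find $U'\subseteq U$ with $p(U')\geq p(U)-t$ and $|W(U')|\leq|W(U)|/3+t$.
Take a tree decomposition $(T,\{B_x\})$ of $G$ with bags of size at most $t$.
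For each $v\in W(U)$, put a token on some node whose bag contains $v$.
There is a path $Q$ in $T$ such that every component of $T-Q$ holds at most a third of the tokens.
To find it, start at a node whose removal leaves at most half of the tokens in each component.
At most two components hold more than a third.
Extend the path into each of them, and keep following the unique branch with more than a third of the tokens for as long as there is one.

Let $B$ be the union of the bags on $Q$.
The bags meeting a component of $G[U\setminus B]$ all lie in one component $T'$ of $T-Q$.
We \emph{attach} the former component to the node $x$ of $Q$ adjacent to $T'$; its neighbors in $B$ belong to $B_x$.
List the sets $B_x\cap U$ in the order of $Q$.
After each one, insert optimal path decompositions of the components attached to $x$, with $B_x\cap U$ added to their bags.
The result is a path decomposition of $G[U]$, so a main component $U'$ of $U\setminus B$ has $p(U')\geq p(U)-t$.
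If $U'$ is non-empty and $T'$ and $x$ are as above, then every vertex of $W(U')\setminus B_x$ belongs to $W(U)$ and has its token in $T'$.
This gives the bound on $|W(U')|$.

After $j$ such steps, we have $U''\subseteq U$ with $p(U'')\geq p(U)-jt$ and $|W(U'')|\leq t+\frac32t<3t$.
Let $C$ be a main component of $U''\setminus Y$.
Then $N(C)\subseteq W(U'')$ and $p(C)\geq p(U'')-3t$.
\end{proof}

For $c>0$ and $b\geq0$, call a set $Z\subseteq V(G)$ \emph{$(c,b)$-rich} if $|N(Z)|\leq b$ and $p(Z)\geq c+|N(Z)|$.
A \emph{$(c,b)$-core} is an inclusion-minimal $(c,b)$-rich set.
Cores are non-empty and connected.
As in well-linked decompositions~\cite{CKS}, minimality makes the neighborhood of a core hard to cut.
For $X\subseteq V(G)$, let $Z^X$ denote a main component of $Z\setminus X$.

\begin{lemma}
\label{lem:core}
If $Z$ is a $(c,b)$-core, then $p(Z^X)\geq c-|X\cap Z|$ and $|N(Z)\setminus N(Z^X)|\leq2|X\cap Z|$.
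\end{lemma}

\begin{proof}
Let $x=|X\cap Z|$.
We have $p(Z^X)\geq p(Z)-x\geq c+|N(Z)|-x$ and $N(Z^X)\subseteq N(Z)\cup(X\cap Z)$.
If $|N(Z)\setminus N(Z^X)|>2x$, then $|N(Z^X)|<|N(Z)|-x$, so $Z^X$ is a $(c,b)$-rich proper subset of $Z$.
\end{proof}

\subsection{Growing a Forest}

For $S,X\subseteq V(G)$, let $R(S,X)$ be the set of vertices in the components of $G-X$ that meet $S$.
The set $S$ is \emph{$c$-linked} in $G$ if $p(R(S,X))\geq c$ for every $X$ with $|X|<|S|$.
If $S$ is $c$-linked in $G$ and $S_0\subseteq S$, then $S\setminus S_0$ is $c$-linked in $G-S_0$.
The next lemma adapts the proofs by Diestel~\cite{Diestel} and Seymour~\cite{Seymour} of the theorem in~\cite{BRST} to prescribed roots.

\begin{lemma}
\label{lem:grow}
Let $c$ be an integer, let $S$ be $c$-linked in $G$, and let $F$ be a rooted forest with root set $S$ and $k<c$ vertices.
Then $G$ has an $S$-minor $G'$ that contains $F$ as a subgraph and in which $V(F)$ is $(c-2k)$-linked.
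\end{lemma}

\begin{proof}
Call a separation $(A,B)$ \emph{$S$-swept} if $G[A]$ has a path decomposition with bags of size less than $c$ whose first bag contains $S$ and whose last bag contains $A\cap B$.
Call $S$ \emph{solid} if every $S$-swept separation has order at least $|S|$.
A $c$-linked set is solid, because $R(S,A\cap B)\subseteq A$ for an $S$-swept $(A,B)$.
Conversely, a solid set $S$ is $(c-2|S|)$-linked.
Indeed, suppose that $|X|<|S|$ and that $R=R(S,X)$ has $p(R)<c-2|S|$.
Adding $S\cup X$ to all bags of an optimal path decomposition of $G[R]$ shows that $(R\cup X,V(G)\setminus R)$ is $S$-swept, and its order is $|X|$.

We add the non-root vertices of $F$ one at a time, parents first.
It thus suffices to prove the following: \emph{if $S$ is solid, $|S|<c$, and $s\in S$, then $G$ has an $S$-minor that contains $G[S]$ and in which $S\cup\{v\}$ is solid for some neighbor $v\notin S$ of $s$.}

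The separation $(S,V(G))$ is $S$-swept.
Choose an $S$-swept separation $(A,B)$ of order $|S|$ with $A$ maximal, and let $S'=A\cap B$.
We claim that $G[A]$ has $|S|$ disjoint paths from $S$ to $S'$.
Let $(P,Q)$ be a separation of $G[A]$ of minimum order with $S\subseteq P$ and $S'\subseteq Q$.
By Menger's theorem, $G[A]$ has $|P\cap Q|$ disjoint paths from $S$ to $S'$, each with exactly one vertex in $P\cap Q$.
Contract the part of each path after that vertex onto it, and delete the rest of $Q\setminus P$.
This turns the path decomposition of $G[A]$ into one of $G[P]$ whose first bag contains $S$ and whose last bag contains $P\cap Q$.
So $(P,Q\cup B)$ is $S$-swept, and its order $|P\cap Q|$ is at least $|S|$, as claimed.

Let $s'\in S'$ be the end of the path from $s$.
It has a neighbor $v\in B\setminus A$, since otherwise $(A,B\setminus\{s'\})$ would be $S$-swept of order $|S|-1$.
Suppose that $G[B]$ has an $(S'\cup\{v\})$-swept separation $(A',B')$ of order at most $|S|$.
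Concatenating the two path decompositions shows that $(A\cup A',B')$ is an $S$-swept separation of $G$ of the same order.
That order must be $|S|$, which contradicts the maximality of $A$.
Hence $S'\cup\{v\}$ is solid in $G[B]$.
Now contract the $|S|$ paths and delete the rest of $A\setminus B$.
We obtain $G[B]$, with $S'$ renamed to $S$ and with possibly more edges, including those of $G[S]$.
Adding edges preserves solidity.
\end{proof}

\section{Proof of Theorem \ref{thm:forest}}

For an integer $a\geq1$, we use the constants
\[m=3^a,\qquad\Lambda=8m^24^m,\qquad K=9m\Lambda.\]
We derive Theorem~\ref{thm:forest} from the following statement, which is proved in Section~\ref{sec:split}.

\begin{theorem}
\label{thm:split}
Let $G$ have treewidth less than $t$, and let $c>(a+29)t$ be an integer.
Let $S$ be a non-empty $c$-linked set in $G$ with $|S|\leq t/K$, and let $w$ assign positive weights to $S$.
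Then $G$ has an $S$-minor that is a disjoint union of possibly empty graphs $G_1,\ldots,G_m$ such that each set $S_i=S\cap V(G_i)$ is $(c-(a+29)t)$-linked in $G_i$ and satisfies
\[w(S_i)\leq\frac{12}{m}\,w(S)+\max_{s\in S}w(s).\]
\end{theorem}

Fix $a\geq4$ with $34/(a-3)\leq\eps$.
Assume for now that $t\geq4mK$, and let
\[\kappa=\lfloor t/K\rfloor,\qquad\ell=\lfloor\kappa/(4m)\rfloor\geq t/(8mK),\qquad\lambda=m^{1/\ell}.\]
For a rooted forest $F$, let $\omega(F)=\sum_{v\in V(F)}\lambda^{\depth(v)}$.

\begin{claim}
\label{claim:embed}
Let $i\geq0$ be an integer and $c=(a+31)ti+t+1$.
Let $G$ have treewidth less than $t$, and let $S$ be $c$-linked in $G$ with $|S|\leq\kappa/2$.
Then every binary rooted forest $F$ with root set $S$ and $\omega(F)\leq3^{(a-3)i}t$ is an $S$-minor of $G$.
\end{claim}

\begin{proof}
We use induction on $i$.
If $i=0$, then $|V(F)|\leq\omega(F)<c$, and Lemma~\ref{lem:grow} applies.
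So let $i\geq1$ and $S\neq\emptyset$.

Let $F_v$ be the subtree formed by $v$ and its descendants, rooted at $v$.
It contributes $\lambda^{\depth(v)}\omega(F_v)$ to $\omega(F)$.
Call $v$ \emph{heavy} if $\omega(F_v)>\omega(F)/m$.
The parent of a heavy vertex is heavy, heavy vertices have depth less than $\ell$, and there are fewer than $m$ of them at each depth.
So the subforest $F'$ induced by the roots and the children of heavy vertices contains all heavy vertices and has at most $\kappa/2+2m\ell\leq\kappa$ vertices.
By Lemma~\ref{lem:grow}, $G$ has an $S$-minor $G'\supseteq F'$ in which $V(F')$ is $(c-2t)$-linked.

Let $S'$ be the set of non-heavy vertices of $F'$, and let $G''$ be $G'$ with the heavy vertices deleted.
Then $S'$ is $(c-2t)$-linked in $G''$, and the trees $F_v$ with $v\in S'$ partition the non-heavy vertices of $F$.
If $S'$ is empty, we are done.
Otherwise, let $w(v)=\omega(F_v)/\omega(F)+1/\kappa$ for $v\in S'$.
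Then $w(S')\leq2$ and $w(v)\leq2/m$ for all $v\in S'$.
Theorem~\ref{thm:split}, applied to $S'$ in $G''$, gives graphs $G_j$ and sets $S'_j$ such that $S'_j$ is $(c-(a+31)t)$-linked in $G_j$ and $w(S'_j)\leq26/m$.
Thus $|S'_j|\leq26\kappa/m\leq\kappa/2$, and the forest $F^j=\bigcup_{v\in S'_j}F_v$ has
\[\omega(F^j)\leq26\,\omega(F)/m\leq3^{(a-3)(i-1)}t.\]
By induction, $F^j$ is an $S'_j$-minor of $G_j$.
Together with the subgraph $F'$ of $G'$, these minors show that $F$ is an $S$-minor of $G'$ and hence of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Join a new root to a center of each component of $F$.
This gives a rooted tree with $n+1$ vertices and height $r+1$.
Let $n_v$ be the number of vertices in its subtree at $v$.
Suppose that $v$ has children $v_1,\ldots,v_k$ with $k\geq2$.
By Kraft's inequality, there is a binary tree with $k-1$ inner vertices and leaves $v_1,\ldots,v_k$ in which $v_j$ has depth at most $\lceil\log_2(n_v/n_{v_j})\rceil$.
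Replace the star formed by $v$ and its children with this tree, with $v$ as its root.
Doing so for all such $v$ gives a binary rooted tree $F^*$ that has $F$ as a minor and has at most $4n$ vertices.
The logarithms telescope, so its height is at most $d=r+1+\log_2(n+1)$.
Thus $\omega(F^*)\leq4n\lambda^d$.

Let $i\geq0$ be the least integer with $3^{(a-3)i}t\geq4n\lambda^d$, and let $c$ be as in Claim~\ref{claim:embed}.
Let $G$ be $F$-minor-free with treewidth less than $t$.
If $p(V(G))\geq c$, then any single vertex of a main component forms a $c$-linked set, and $F^*$ is a minor of $G$, which is impossible.
So
\begin{equation}
\label{eq:final}
\pw(G)<(a+31)ti+t\leq(1+\eps)\,t\max\bigl\{0,\log_3(4n\lambda^d/t)\bigr\}+(a+32)t.
\end{equation}
Since $t\log_3\lambda=ta/\ell\leq8amK$, this is the required bound.
If $t<4mK$, we use \eqref{eq:final} with $4mK$ in place of $t$; its derivation did not need $t\leq n$.
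It gives $\pw(G)\leq C_\eps(r+\log_2n)$, which suffices.
\end{proof}

\section{Proof of Theorem \ref{thm:split}}
\label{sec:split}

We first show that a suitable core contains $2m$ smaller cores that are not needed as passages.
We then spread a flow from a linked set over many cores.
Finally, we round the flow to obtain the graphs $G_i$.

\subsection{Removable Cores}
\label{subsec:removable}

Throughout this subsection, $G$ has treewidth less than $t$, $c_0>0$, $0<u\leq t$, and $U$ is a $(c_0+(a+23)t,\,3t)$-core that has no $(c_0,u)$-rich subset.

Let $\calZ$ be a maximal family of pairwise anticomplete $(c_0,3t)$-cores contained in $U$.
It is non-empty, as $U$ is $(c_0,3t)$-rich.
Let $H$ be obtained from $G[N[U]]$ by contracting each member of $\calZ$ to a vertex, which we denote by the same letter.
Let $O=V(H)\setminus\calZ$.
Thus $N(U)\subseteq O$, and $N(Z)\subseteq O$ for all $Z\in\calZ$.

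\begin{lemma}
\label{lem:unbreakable}
If $X\subseteq O$ and $|X|<u/3$, then one component of $H-X$ contains $\calZ$ and all but at most $2|X|$ vertices of $N(U)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:core}, $U^X$ is non-empty.
Let $M$ be the vertex set of the component of $G[N[U]]-X$ containing it.
By the same lemma, $|N(U)\setminus M|\leq2|X\cap U|+|X\setminus U|\leq2|X|$.
The set $D=U\setminus(M\cup X)$ has $N(D)\subseteq X\cup(N(U)\setminus M)$, so $|N(D)|<u$.
Suppose that some $Z\in\calZ$ is not contained in $M$.
Then $Z\subseteq D$.
As $Z$ is not $(c_0,u)$-rich, we have $|N(Z)|>u$, so $p(D)\geq p(Z)>c_0+|N(D)|$.
This makes $D$ a $(c_0,u)$-rich subset of $U$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:poor}
If $D\subseteq U$, $|N(D)|\leq11t$, and $D$ meets $N[Z]$ for at most one $Z\in\calZ$, then $p(D)<c_0+9t$.
\end{lemma}

\begin{proof}
Choose $Z\in\calZ$ so that $D$ is anticomplete to all other members of $\calZ$.
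Let $Y$ consist of $N(Z)$ and one vertex of $Z$.
If $p(D)\geq c_0+9t$, then Lemma~\ref{lem:shrink} with $j=3$ gives a $(c_0,3t)$-rich subset of $D\setminus Y$, which contains a $(c_0,3t)$-core.
Being connected, this core is either a proper subset of $Z$ or anticomplete to all members of $\calZ$.
The former contradicts the minimality of $Z$, and the latter contradicts the maximality of $\calZ$.
\end{proof}

Fix $Z_0\in\calZ$.
For $L\subseteq\calZ\setminus\{Z_0\}$, an \emph{$L$-route} to $Z\in\calZ$ is a path in $H$ from $Z_0$ to $Z$ with no internal vertex in $L$.
Call $L$ \emph{$k$-good} if for every $X\subseteq O$ with $|X|<k$, every member of $\calZ$ has an $L$-route avoiding $X$.

The next lemma is the heart of the proof.
It is modeled on the fact that a connected graph whose spanning trees all have few leaves is a subdivision of a small graph (see Kleitman and West~\cite{KW}).
Its proof uses a robust analogue of the dominator tree of a flow graph.

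\begin{lemma}
\label{lem:leaves}
There is a $u/(3\cdot4^m)$-good set of size $2m$.
\end{lemma}

\begin{proof}
Let $k_j=u/(3\cdot2^j)$.
The empty set is $k_0$-good by Lemma~\ref{lem:unbreakable}.
Take the largest $j\leq2m$ for which there is a $k_j$-good set $L$ of size $j$, and suppose that $j<2m$.
We will show that $p(U)$ is too small.

For each $Z\in\calZ\setminus(L\cup\{Z_0\})$, choose $X_Z\subseteq O$ with $|X_Z|<k_j/2$ witnessing that $L\cup\{Z\}$ is not $k_{j+1}$-good.
Let $X_{Z_0}=\emptyset$.
Say that $Z\in\calZ\setminus L$ \emph{dominates} $Z'\in\calZ\setminus\{Z\}$ if every $L$-route to $Z'$ that avoids $X_Z$ contains $Z$.
Then $Z_0$ dominates every other member of $\calZ$.
Every $Z\in\calZ\setminus(L\cup\{Z_0\})$ dominates some member of $\calZ$, by the choice of $X_Z$ and the fact that $Z$ itself has an $L$-route avoiding $X_Z$.

For $Z\in\calZ\setminus L$, let $H_Z=H-(L\cup X_Z\cup\{Z\})$.
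A vertex $Z'\in\calZ\setminus(L\cup\{Z\})$ is dominated by $Z$ exactly when $H_Z$ has no path from $Z_0$ to $Z'$.
In particular, $Z$ dominates all or none of the members of $\calZ$ in a component of $H_Z$.

Let $Z,Z'\in\calZ\setminus L$ be distinct.
Since $L$ is $k_j$-good, every member of $\calZ$ has an $L$-route that avoids $X_Z\cup X_{Z'}$.
Such routes give the following three properties.
\begin{enumerate}
\item If $Z$ dominates $Z'$, then $Z'$ does not dominate $Z$.
Indeed, such a route to $Z'$ contains $Z$, and its initial segment is a route to $Z$ that avoids $X_{Z'}$ and $Z'$.
\item If $Z$ dominates $Z'$ and $Z'$ dominates $Z''\notin L$, then $Z$ dominates $Z''$.
Indeed, such a route to $Z''$ visits $Z$ and then $Z'$, so its final segment joins $Z'$ to $Z''$ in $H_Z$.
\item If $Z$ and $Z'$ both dominate $Z''\in\calZ$, then one of them dominates the other.
Indeed, such a route to $Z''$ visits both, say $Z$ first.
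A path from $Z_0$ to $Z'$ in $H_Z$, followed by the final segment of the route, would contain an $L$-route to $Z''$ avoiding $X_Z$ and $Z$.
\end{enumerate}
Hence domination on $\calZ\setminus L$ is the ancestor relation of a tree with root $Z_0$.
Every childless node other than $Z_0$ dominates a member of $L$, and by (3), no two of them dominate the same member.
So the tree has at most $2m$ childless nodes, and its nodes can be partitioned into at most $2m$ downward paths.
Let $\calY$ be the set of top nodes of these paths, and let
\[Y=\bigcup_{Z\in L\cup\calY}N(Z)\;\cup\;\bigcup_{Z\in\calY}X_Z.\]
Then $|N(U)|+|Y|\leq3t+12mt+mt\leq3^{a+3}t$.
Lemma~\ref{lem:shrink} gives a connected set $C\subseteq U\setminus Y$ with $|N(C)|\leq3t$ and
\begin{equation}
\label{eq:C}
p(C)\geq p(U)-(a+6)t\geq c_0+17t.
\end{equation}

Let $Z_1,\ldots,Z_s$ be the members $Z$ of $\calZ$ such that $N[Z]$ meets $C$.
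By Lemma~\ref{lem:poor}, $s\geq2$, so $C$ is not contained in a member of $\calZ$.
As $C$ is connected and avoids $Y$, it is disjoint from $N[Z]$ for all $Z\in L\cup\calY$.
Therefore, for every $Z\in\calY$, the vertices $Z_1,\ldots,Z_s$ lie in one component of $H_Z$, and $Z$ dominates all or none of them.
They thus have the same lowest ancestor in $\calY$, which means that they lie on one downward path.
Number them from top to bottom.

For $1\leq i<s$, call a separation $(A,B)$ of $G[C]$ \emph{$i$-admissible} if $C\cap N[Z_l]$ is contained in $A$ for $l\leq i$ and in $B$ for $l>i$.
We claim that there is one of order at most $4t$.
It suffices to show that every path in $G[C]$ from $N[Z_l]$ to $N[Z_{l'}]$ with $l\leq i<l'$ meets $X_{Z_i}\cup N(Z_i)$.
Suppose that one does not.
It ends outside $Z_i$ and avoids $N(Z_i)$, so it avoids $N[Z_i]$, and $l<i$.
It then yields a walk from $Z_l$ to $Z_{l'}$ in $H_{Z_i}$.
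This is impossible, because $Z_i$ dominates $Z_{l'}$ but not $Z_l$.

Choose an $i$-admissible separation $(A_i,B_i)$ of minimum order and, subject to that, with $|A_i|-|B_i|$ minimum.
For $i<s-1$, the separation $(A_i\cap A_{i+1},B_i\cup B_{i+1})$ is $i$-admissible, and $(A_i\cup A_{i+1},B_i\cap B_{i+1})$ is $(i+1)$-admissible.
Their orders have the same sum as those of $(A_i,B_i)$ and $(A_{i+1},B_{i+1})$, so both have minimum order.
It follows that $A_i\subseteq A_{i+1}$ and $B_i\supseteq B_{i+1}$.

Let $(A_0,B_0)=(\emptyset,C)$ and $(A_s,B_s)=(C,\emptyset)$.
For $1\leq i\leq s$, let
\[D_i=C\setminus(A_{i-1}\cup B_i),\qquad W_i=(A_{i-1}\cap B_{i-1})\cup(A_i\cap B_i).\]
Then $|W_i|\leq8t$, $N(D_i)\subseteq W_i\cup N(C)$, and $D_i$ is anticomplete to all members of $\calZ\setminus\{Z_i\}$.
By Lemma~\ref{lem:poor}, $p(D_i)<c_0+9t$.
Add $W_i$ to all bags of an optimal path decomposition of $G[D_i]$ (a single empty bag if $D_i=\emptyset$), and concatenate the results for $i=1,\ldots,s$.
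Since the separations are nested, we obtain a path decomposition of $G[C]$.
It shows that $p(C)<c_0+17t$, contrary to \eqref{eq:C}.
\end{proof}

\subsection{Spreading a Flow}

\begin{lemma}
\label{lem:flow}
Let $G$ have treewidth less than $t$, and let $S$ be $c$-linked in $G$, where $1\leq|S|\leq t$ and $c_0=c-(a+26)t>0$.
Let $u=|S|/m$.
Then there are a family $\calK$ of pairwise anticomplete cores disjoint from $S$, a subfamily $\calL\subseteq\calK$, and a flow in $G-\bigcup\calL$ with the following properties.
\begin{enumerate}
\item Every member of $\calK$ is a $(c',b)$-core for some $c'\geq c_0$ and some $b$.
\item Every walk of the flow starts in $S$, is assigned to some $Z\in\calL$, and ends in $N(Z)$.
\item The walks starting at each vertex of $S$ have total weight $1$, and those assigned to each member of $\calL$ have total weight at most $2u$.
\item Every vertex outside $\bigcup\calK$ has load at most $\Lambda$.
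\end{enumerate}
\end{lemma}

\begin{proof}
Let $c_1=c-3t=c_0+(a+23)t$.
Call a set \emph{small} if it is a $(c_0,u)$-core, and \emph{large} if it is a $(c_1,3t)$-core with no $(c_0,u)$-rich subset.
Every $(c_1,3t)$-rich set has a small or large subset.
Let $\calP$ be a maximal family of pairwise anticomplete small or large subsets of $V(G)\setminus S$.

We claim that $G-\bigcup\calP$ has $|S|$ disjoint paths from $S$ to $\bigcup_{P\in\calP}N(P)$.
Otherwise, by Menger's theorem, some set $X$ with $|X|<|S|$ meets all paths between these sets in $G-\bigcup\calP$.
The set $R=R(S,X)\setminus S$, taken in $G$, is then anticomplete to all members of $\calP$.
It has $|N(R)|\leq2t$ and $p(R)\geq c-t$, so it is $(c_1,3t)$-rich.
This contradicts the maximality of $\calP$.

Give these paths weight $1$, and assign each to a member of $\calP$ adjacent to its end.
Put the members that receive at most $u$ paths into both $\calK$ and $\calL$.
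Fewer than $m$ members remain.
They are all large, because a small set has at most $u$ neighbors.

Consider a remaining member $U$, and let $A\subseteq N(U)$ be the set of ends of the paths assigned to it, so that $|A|\leq mu$.
Define $\calZ$, $H$, $O$, and $Z_0$ as in Subsection~\ref{subsec:removable}.
Let $L$ be a $k$-good set of size $2m$, where $k=u/(3\cdot4^m)$, as given by Lemma~\ref{lem:leaves}.
We use the max-flow min-cut theorem in $H$ twice, with no capacity constraints on $\calZ$.

First, for every $X\subseteq O$, at most $3m|X|$ vertices of $A$ lie outside the component of $Z_0$ in $H-X$.
This follows from Lemma~\ref{lem:unbreakable} if $|X|<u/3$, and from $|A|\leq mu$ otherwise.
So there is a flow that sends one unit from each vertex of $A$ to $Z_0$, with load at most $3m$ on every vertex of $O$.
Second, since $L$ is $k$-good, for each $Z\in L$ there is a flow of total weight $1$ along $L$-routes to $Z$, with load at most $1/k$ on every vertex of $O$.

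Stop each walk of the first flow at its first vertex in $L\cup\{Z_0\}$.
Let $L'$ be the set of members of $L$ that now receive weight at most $u$.
Fewer than $m$ members receive more, so $|L'|>m$.
Using multiples of the flows of the second kind, forward the weight received by $L\setminus L'$ to $Z_0$, and then divide all the weight arriving at $Z_0$ equally among the members of $L'$.
Now every member of $L'$ receives at most $u+|A|/m\leq2u$, and every vertex of $O$ has load at most $3m+2|A|/k\leq7m4^m$.

Each resulting walk meets $L'$ only in its last vertex.
Assign the walk to that core and delete the last vertex.
Since cores are connected, the walk lifts to a walk in $G[N[U]]-\bigcup L'$ with the same vertices in $O$.
Use these walks to extend the paths assigned to $U$.
Put $\calZ$ into $\calK$ and $L'$ into $\calL$.

After doing this for every remaining member $U$, we have properties (1)--(3).
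Every vertex outside $\bigcup\calK$ has load at most $1+7m^24^m\leq\Lambda$.
\end{proof}

\subsection{Rounding}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Scale the weights so that $w(S)=1$.
Let $\nu_s=2m\lceil w(s)|S|\rceil$ for $s\in S$, and let $\nu=\sum_{s\in S}\nu_s\leq4m|S|$.
Consider the forest of stars in which each $s\in S$ has $2\Lambda\nu_s$ children.
It has at most $K|S|\leq t$ vertices.
By Lemma~\ref{lem:grow}, it is a subgraph of an $S$-minor $G'$ of $G$ such that the set $S^*$ of all the children is $(c-2t)$-linked in $G^*=G'-S$.
Apply Lemma~\ref{lem:flow} to $S^*$ in $G^*$.
We obtain $\calK$, $\calL$, and a flow, with $c_0=c-(a+28)t$ and $u=2\Lambda\nu/m$.

\begin{claim}
\label{claim:paths}
There are $\nu$ disjoint paths in $G^*-\bigcup\calL$, exactly $\nu_s$ of which start at children of $s$ for each $s\in S$, such that each is assigned to some $Z\in\calL$ and ends in $N(Z)$, and each $Z\in\calL$ is assigned at most $2\nu/m$ paths.
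\end{claim}

\begin{proof}
Form a network in which each $s\in S$ supplies $\nu_s$ units through its children, each vertex of $G^*-\bigcup\calL$ has capacity $1$, and each $Z\in\calL$ absorbs up to $2\nu/m$ units through $N(Z)$.
These numbers are integers.
By the max-flow min-cut theorem, it suffices to prove
\begin{equation}
\label{eq:cut}
\sum_{s\in S'}\nu_s\leq|X|+\frac{2\nu}{m}|\calL'|
\end{equation}
for all $S'\subseteq S$ and $X\subseteq V(G^*)\setminus\bigcup\calL$, where $\calL'$ consists of the members $Z\in\calL$ such that $G^*-\bigcup\calL-X$ has a path from a child of a vertex of $S'$ to $N(Z)$.
Let
\[X'=\Bigl(X\setminus\bigcup\calK\Bigr)\cup\bigcup_{Z\in\calK\setminus\calL}\bigl(N(Z)\setminus N(Z^X)\bigr).\]
This set is disjoint from $\bigcup\calK$, and $|X'|\leq2|X|$ by Lemma~\ref{lem:core}.
So the walks of the flow that meet $X'$ have total weight at most $2\Lambda|X|$.
A walk that avoids $X'$ has both ends outside $\bigcup\calK$, and it enters and leaves any core $Z\in\calK\setminus\calL$ through $N(Z^X)$.
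It can therefore be rerouted through the sets $Z^X$ so as to avoid $X$.
If it starts at a child of a vertex of $S'$, it is thus assigned to a member of $\calL'$.
Hence $2\Lambda\sum_{s\in S'}\nu_s\leq2\Lambda|X|+2u|\calL'|$, which is \eqref{eq:cut}.
\end{proof}

We say that a path from Claim~\ref{claim:paths} \emph{belongs} to $s$ if it starts at a child of $s$.
Partition $\calL$ into $\calL_1,\ldots,\calL_m$ by putting each core, in turn, into a part that has been assigned the fewest paths so far.
Each part is then assigned at most $3\nu/m\leq12|S|$ paths.
Call $i$ \emph{available} for $s$ if at least two paths belonging to $s$ are assigned to $\calL_i$.
At least $\nu_s-m\geq\nu_s/2\geq m\,w(s)|S|$ paths belonging to $s$ go to available parts.
Divide $w(s)$ equally among these paths, so that each carries at most $1/(m|S|)$.
This defines numbers $y_{s,i}\geq0$, positive only when $i$ is available for $s$, with
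\[\sum_iy_{s,i}=w(s),\qquad\sum_sy_{s,i}\leq12/m.\]

We round them as Lenstra, Shmoys, and Tardos~\cite{LST} do.
Alternately increasing and decreasing the values along a cycle preserves both sums.
So we may assume that the bipartite graph of the pairs $(s,i)$ with $y_{s,i}>0$ is a forest.
Root each of its non-trivial components at an element of $S$.
Send each $s$ to one of its children in this forest if it has any, and to its parent otherwise.
Let $S_i$ be the set of elements sent to $i$.
All of them, except possibly the parent of $i$, have $y_{s,i}=w(s)$.
So $w(S_i)\leq12/m+\max_sw(s)$.

For each $s\in S_i$, keep two paths that belong to $s$ and are assigned to $\calL_i$, and contract them into $s$.
Let $G_i$ be the subgraph of the resulting graph induced by $S_i\cup\bigcup\calL_i$.
The disjoint union of $G_1,\ldots,G_m$ is an $S$-minor of $G'$ and hence of $G$.

It remains to check that $S_i$ is $(c_0-t)$-linked in $G_i$.
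Let $X\subseteq V(G_i)$ with $|X|<|S_i|$, and let $x=|X\setminus S_i|$.
Then $|S_i\setminus X|>x$, so more than $2x$ kept paths belong to vertices of $S_i\setminus X$.
Their ends are distinct.
By Lemma~\ref{lem:core} in $G^*$, for each $Z\in\calL_i$, at most $2|X\cap Z|$ of the paths assigned to $Z$ end outside $N(Z^X)$.
These bounds sum to at most $2x$.
So some vertex of $S_i\setminus X$ has a neighbor in $Z^X$ for some $Z\in\calL_i$.
In $G_i$, we then have $Z^X\subseteq R(S_i,X)$ and $p(Z^X)\geq c_0-x\geq c_0-t=c-(a+29)t$.
\end{proof}

\section{Tightness}
\label{sec:tight}

The matching lower bounds come from the graphs constructed in \cite[Section~5]{GJNW}.
For $k\geq1$ and $x\geq0$, take the complete ternary tree of height $x$, replace each node by a clique on $k$ vertices, and replace each edge by a perfect matching.
The resulting graph $T_x^{(k)}$ has $k(3^{x+1}-1)/2$ vertices.
It is proved there that its treewidth is at most $k$ and its pathwidth is at least $k(x+1)-1$.

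\begin{theorem}
\label{thm:lower}
If $F$ is a forest with $n\geq3$ vertices and radius $r$, and $2\leq t\leq n$, then
\[f(t,F)\geq\max\bigl\{1,\;t-2,\;r-1,\;(t-1)\log_3(n/t)-t\bigr\}.\]
\end{theorem}

\begin{proof}
The complete graphs $K_2$ and $K_{t-1}$ have fewer than $n$ vertices and treewidth less than $t$, which gives the first two bounds.
For $r\geq1$, the tree $T_{r-1}^{(1)}$ has pathwidth at least $r-1$.
Its connected minors have radius at most $r-1$, so $F$ is not a minor of it.
The last bound is trivial if $n<3t$.
Otherwise, let $x=\lfloor\log_3(n/t)\rfloor-1$.
The graph $T_x^{(t-1)}$ has fewer than $3^{x+1}t\leq n$ vertices, so it is $F$-minor-free.
Its pathwidth is at least $(t-1)(\log_3(n/t)-1)-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
We have $\log_2n=\log_2t+\log_2(n/t)$.
This is $O(t\log(2n/t))$, and it is $o(t\log(n/t))$ when $t$ and $n/t$ tend to infinity.
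The first assertion now follows from Theorem~\ref{thm:lower} and Theorem~\ref{thm:forest} with $\eps=1$.
The second follows from the same theorems, since $\eps>0$ is arbitrary.
\end{proof}

Let $F$ be the complete binary tree of height $h$, and let $t$ and $h-\log_2t$ tend to infinity.
Then $r=h=o(t(h-\log_2t))$, so $f(t,F)=(\log_32+o(1))\,t\,(h-\log_2t)$.
In particular, the leading constant in Theorem~\ref{thm:binary} is optimal.

\section{Open Problem}

Our proof loses $O(t)$ in each application of Theorem~\ref{thm:split}, and it gives a constant $C_\eps$ that is doubly exponential in $1/\eps$.
It therefore leaves the lower-order terms of $f(t,F)$ undetermined.
We expect that the factor $1+\eps$ can be removed, but we have not been able to prove this.

\begin{conjecture}
For every forest $F$ with $n$ vertices and radius $r$ and every $t$ with $2\leq t\leq n$, we have $f(t,F)=t\log_3(n/t)+O(t+r+\log n)$.
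\end{conjecture}

The lower bound in this conjecture follows from Theorem~\ref{thm:lower}.

\begin{thebibliography}{99}
\small
\bibitem{Anand} A.~Anand. Greedy region growing: improved approximations for cutwidth, pathwidth, flow-expander decomposition, and more. arXiv:2610.17237, 2026.
\bibitem{BKS} N.~Bansal, D.~Katzelnick, and R.~Schwartz. On approximating cutwidth and pathwidth. In \emph{Proc.\ FOCS}, 2024.
\bibitem{BRST} D.~Bienstock, N.~Robertson, P.~Seymour, and R.~Thomas. Quickly excluding a forest. \emph{J.\ Combin.\ Theory Ser.\ B}, 52:274--283, 1991.
\bibitem{CKS} C.~Chekuri, S.~Khanna, and F.~B. Shepherd. Multicommodity flow, well-linked terminals, and routing problems. In \emph{Proc.\ STOC}, 2005.
\bibitem{CJR} Q.~Claus, G.~Joret, and C.~Rambaud. Blow-up structure of graphs excluding a tree or an apex-tree as a minor. arXiv:2603.16615, 2026.
\bibitem{Diestel} R.~Diestel. Graph minors I: a short proof of the path-width theorem. \emph{Combin.\ Probab.\ Comput.}, 4:27--30, 1995.
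\bibitem{DHJMMW} V.~Dujmovi\'c, R.~Hickingbotham, G.~Joret, P.~Micek, P.~Morin, and D.~R. Wood. The excluded tree minor theorem revisited. \emph{Combin.\ Probab.\ Comput.}, 33:85--90, 2024.
\bibitem{GJNW} C.~Groenland, G.~Joret, W.~Nadara, and B.~Walczak. Approximating pathwidth for graphs of small treewidth. \emph{ACM Trans.\ Algorithms}, 19(2), 2023. arXiv:2008.00779.
\bibitem{KR} K.~Kawarabayashi and B.~Rossman. A polynomial excluded-minor approximation of treedepth. \emph{J.\ Eur.\ Math.\ Soc.}, 24:1449--1470, 2022.
\bibitem{KW} D.~J. Kleitman and D.~B. West. Spanning trees with many leaves. \emph{SIAM J.\ Discrete Math.}, 4:99--106, 1991.
\bibitem{KS} E.~Korach and N.~Solel. Tree-width, path-width, and cutwidth. \emph{Discrete Appl.\ Math.}, 43:97--101, 1993.
\bibitem{LST} J.~K. Lenstra, D.~B. Shmoys, and \'E.~Tardos. Approximation algorithms for scheduling unrelated parallel machines. \emph{Math.\ Programming}, 46:259--271, 1990.
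\bibitem{Seymour} P.~Seymour. A shorter proof of the path-width theorem. arXiv:2309.05100, 2023.
\end{thebibliography}

\end{document}
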